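\documentclass[12pt]{article}
\title{Linear independence of bounded chambers in\\ local system cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Problem}[Def]{Problem}
\newtheorem{Example}[Def]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\bch}{\mathsf{bch}}
\newcommand{\uch}{\mathsf{uch}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\supp}{supp}
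\DeclareMathOperator{\Span}{span}

\begin{document}
\maketitle

\begin{abstract}
Yoshinaga determined when the bounded chambers of a real line
arrangement span the top cohomology of a rank one local system.
We determine when they are linearly independent. The criterion is
combinatorial and is sufficient in every dimension. It is also
necessary for all line arrangements and, in every dimension, for all
arrangements that have normal crossings in the affine space outside
finitely many points. In these cases nothing is assumed about the
local system or the position of the hyperplane at infinity.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper studies the linear relations that bounded chambers satisfy
in local system cohomology. We review the non-resonant case in
\S\ref{subsec:basis} and the resonant case in \S\ref{subsec:res}.
Our results are outlined in \S\ref{subsec:plan}.

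\subsection{Bounded chambers as a basis}
\label{subsec:basis}

Let $\A$ be a finite set of affine hyperplanes $H=\{\alpha_H=0\}$ in
$V=\bbR^\ell$, and let $\M(\A)\subset\bbC^\ell$ be the complexified
complement. The nonempty intersections of members of $\A$, together
with $V$, are the {\em edges}. For an edge $Z$, let $\A_Z$ be the set
of hyperplanes containing $Z$ and $\A^Z$ the arrangement induced on
$Z$. An edge $Z\neq V$ is {\em dense} when $\A_Z$ is indecomposable.
We use the same terms for the projective arrangement $\A_\infty$,
which consists of the closures $\overline H$ and the hyperplane at
infinity $H_\infty$.

Given exponents $\lambda_H\in\bbC$, the branches of
$\prod_H\alpha_H^{\lambda_H}$ generate a rank one local system $\calL$.
Put
$$
q_H^{1/2}=e^{\pi\sqrt{-1}\lambda_H},\qquad
q_H=e^{2\pi\sqrt{-1}\lambda_H},\qquad
q_\infty=\prod_{H\in\A}q_H^{-1}.
$$
For an edge $X$ of $\A$ or $\A_\infty$, let $q_X$ be the product of the
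monodromies of the hyperplanes containing it. We call $X$
{\em resonant} if $q_X=1$.

Let $\ch(\A)$, $\bch(\A)$ and $\uch(\A)$ be the sets of all, of bounded
and of unbounded chambers. A chamber $C$, with the orientation of $V$
and the section $\prod_H|\alpha_H|^{\lambda_H}$, defines a class
$$
[C]\in H_\ell^{BM}(\M(\A),\calL)\simeq H^\ell(\M(\A),\calL).
$$
Suppose that $\A$ is essential. If $\A_\infty$ has no resonant dense
edge, the bounded chambers form a basis of this group \cite{dt}. Cohen,
Dimca and Orlik \cite{cdo} showed that the cohomology in lower degrees
already vanishes if no dense edge inside $H_\infty$ is resonant. For
lines, Yoshinaga obtained the following exact statement.

\begin{Thm}
\label{thm:yos}
(\cite[Theorem 4.1]{yos-min})
For an indecomposable line arrangement $\A$ in $\bbR^2$, each of these
conditions implies the other two.
\begin{itemize}
\item[(i)] No dense edge of $\A_\infty$ inside $H_\infty$ is resonant.
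\item[(ii)] $H^k(\M(\A),\calL)=0$ for $k<2$, and the bounded chambers
form a basis of $H^2(\M(\A),\calL)$.
\item[(iii)] The bounded chambers span $H^2(\M(\A),\calL)$.
\end{itemize}
\end{Thm}

The triangularity theorem of Bailet and Yoshinaga \cite{by} extends
(i)$\Rightarrow$(ii) to every dimension.

\subsection{Resonant local systems}
\label{subsec:res}

Theorem \ref{thm:yos} settles spanning, but it does not say when the
bounded chambers are linearly independent. Independence can survive
resonance. For two or more points on a line, it holds exactly when
$q_\infty\neq1$ or $\calL$ is trivial. So it is neither an open nor a
closed condition on $\calL$.

Two earlier results bear on this question. For $\ell=2$ and
$q_\infty\neq1$, Yoshinaga \cite{yos-band} computed $H^1$ by means of
{\em standing waves}. These are explicit relations among the bounded
chambers between two parallel lines, and the case $q_\infty\neq1$ of
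Corollary \ref{cor:lines} below can be read off from them. In higher
dimensions there is a theorem of Liu and Yoshinaga.

\begin{Thm}
\label{thm:ly}
(\cite[Theorem 1.1]{ly})
If $\A$ is essential and $\dim H^k(\M(\A),\calL)=b_k(\M(\A))$ for some
$0\leq k\leq\ell$, then $\calL$ is trivial.
\end{Thm}

Suppose that $\A$ has a bounded chamber, $H_\infty$ is in general
position and $q_\infty=1$. Applied to
$\A_\infty\setminus\{H_\infty\}$, Theorem \ref{thm:ly} shows that the
bounded chambers are dependent unless $\calL$ is trivial.

\subsection{Plan of the paper}
\label{subsec:plan}

We give a criterion for independence that allows any position of
$H_\infty$ and any resonance along it. An arrow will denote the linear
part of an affine function or subspace, and
$\vec\A=\{\vec H\mid H\in\A\}$. An edge $X\subset H_\infty$ is the
projectivization of a nonzero edge $\vec X$ of $\vec\A$.

\begin{Def}
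\label{def:basic}
(1) A {\em flacet at infinity} is a dense edge $X\subset H_\infty$ such
that the central arrangement induced by $\vec\A$ on $\vec X$ is
indecomposable. (The word is from \cite{fs}.) We call $\calL$
{\em non-resonant at infinity} if no such flacet is resonant.

(2) Put $\calS=\{H\in\A\mid q_H\neq1\}$. An edge $Y$ of $\A$ is
{\em neutral} if it lies on no member of $\calS$. In this case put
$\calS^Y=\{H\cap Y\mid H\in\calS,\ H\cap Y\neq\emptyset\}$. Let
$\calL^Y$ be the local system on $\M(\A^Y)$ in which $H'\in\A^Y$ has
exponent $\sum_{H\cap Y=H'}\lambda_H$.
\end{Def}

Our main result, Theorem \ref{thm:main}, concerns the condition
\begin{equation}
\label{eq:crit}
\begin{array}{l}
\text{$\calL^Y$ is non-resonant at infinity for every neutral edge $Y$}\\
\text{of positive dimension such that $\calS^Y$ has a bounded chamber.}
\end{array}
\end{equation}
We prove that (\ref{eq:crit}) always implies independence of the
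bounded chambers. We prove the converse under the hypothesis that
\begin{equation}
\label{eq:hyp}
\begin{array}{l}
\text{each resonant dense edge of $\A$ of positive dimension}\\
\text{lies on all members of $\calS$ or on none.}
\end{array}
\end{equation}
This hypothesis involves only edges in the affine space. It holds
\begin{itemize}
\item for every $\A$ and every $\calL$, if $\ell\leq2$;
\item for every $\calL$, if $\A$ has normal crossings in $V$ outside
finitely many points;
\item for every $\A$, if the product of the $q_H$ over each nonempty
proper subset of $\calS$ differs from $1$.
\end{itemize}
Without (\ref{eq:hyp}) we have a necessary condition
(Corollary \ref{cor:nec}), but no exact criterion.

In \S\ref{sec:cones} we describe flacets by recession cones. In
\S\ref{sec:rel} we construct relations among chambers. If the bounded
chambers are independent, certain of these relations vanish
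identically, and this produces functions that we call {\em waves}. We
study their shape in \S\ref{sec:waves}. The main theorem is proved in
\S\ref{sec:main}, and \S\ref{sec:rem} shows that (\ref{eq:hyp}) cannot
be omitted.

\section{Chambers and recession cones}
\label{sec:cones}

From now on $\A$ is essential, that is, $\bigcap_H\vec H=0$.

\subsection{Flacets at infinity}

Let $T$ be a chamber, and choose the signs so that every $\alpha_H$ is
positive on $T$. The {\em recession cone} of $T$ is
$$
K(T)=\{v\in V\mid \vec\alpha_H(v)\geq0\text{ for all }H\in\A\}.
$$
It is a closed face of $\vec\A$ and contains no line. It is zero exactly
when $T$ is bounded. We call $H$ {\em parallel} to a cone $K$ if
$K\subset\vec H$.

Let $T$ be unbounded. Then $\Span K(T)$ defines an edge
$X(T)\subset H_\infty$. The {\em opposite chamber} $T^\lor$ of
\cite{yos-min} is separated from $T$ by exactly the hyperplanes not
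parallel to $K(T)$, and $K(T^\lor)=-K(T)$. Put
$$
q(T)=\prod_{H\text{ not parallel to }K(T)}q_H=q_{X(T)}^{-1},
$$
and call $T$ {\em resonant} if $q(T)=1$. We note that
\begin{equation}
\label{eq:tube}
\begin{array}{l}
K(C)\subset\Span K(T)\text{ whenever no hyperplane}\\
\text{parallel to $K(T)$ separates $C$ from $T$.}
\end{array}
\end{equation}
Indeed, let $w\in K(C)$ and let $v$ be in the relative interior of
$K(T)$. Then $w+tv\in K(T)$ for large $t$.

We use two facts from \cite[\S2.1]{yos-min}.
\begin{itemize}
\item[(F1)] Fix a hyperplane of an essential central arrangement. The
arrangement is indecomposable if and only if some closed chamber meets
this hyperplane only in the origin. In particular, $\A$ has a bounded
chamber if and only if $\A_\infty$ is indecomposable.
\item[(F2)] The edge $X(T)$ is dense for every unbounded chamber $T$.
\end{itemize}
For $H\in\A$, put
$\uch_H(\A)=\{T\in\uch(\A)\mid K(T)\cap\vec H=0\}$.

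\begin{Lemma}
\label{lem:flacet}
The flacets at infinity not contained in $\overline H$ are exactly the
edges $X(T)$ with $T\in\uch_H(\A)$.
\end{Lemma}

\begin{proof}
Each such $X(T)$ is a flacet by (F1) and (F2). Conversely, let
$X\not\subset\overline H$ be a flacet. By (F1), the arrangement on
$\vec X$ has a closed chamber $K$ with $K\cap\vec H=0$. Since $X$ is
dense, the hyperplanes parallel to $\vec X$ cut out a bounded chamber
in $V/\vec X$. Take $x\in V$ over this chamber and $v$ in the relative
interior of $K$. The chamber $T$ containing $x+tv$ for large $t$ has
$K(T)=K$.
\end{proof}

\subsection{Lifting chambers from an edge}

\begin{Lemma}
\label{lem:step}
Let $Y\in\A$ be such that $\A\setminus\{Y\}$ is essential. Let
$T'\in\ch(\A^Y)$, and let $u$ be a linear form positive on
$K(T')\setminus0$. Then $T'$ is a facet of a chamber $T$ of $\A$ such
that $u>0$ on $K(T)\setminus0$ and every $H\in\A\setminus\{Y\}$ parallel
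to $K(T')$ is parallel to $K(T)$.
\end{Lemma}

\begin{proof}
Let $\widetilde K$ be the recession cone of the chamber of
$\A\setminus\{Y\}$ containing $T'$. Then $K(T')=\widetilde K\cap\vec Y$,
and the two chambers $T_\pm$ adjacent to $T'$ have
$K(T_\pm)=\widetilde K\cap\{\pm\vec\alpha_Y\geq0\}$. If $\widetilde K$
lies on one side of $\vec Y$, one of these cones equals $K(T')$ and we
are done.

Otherwise $\vec Y$ meets the relative interior of $\widetilde K$. So
every $H\neq Y$ parallel to $K(T')$ is parallel to $\widetilde K$.
Suppose there are nonzero vectors $v_\pm\in K(T_\pm)$ with
$u(v_\pm)\leq0$. They are not in $\vec Y$, so a positive combination of
them lies in $K(T')$. This combination has $u\leq0$, so it is zero. This
is impossible, because $\widetilde K$ contains no line.
\end{proof}

The next lemma also follows from the purity of the bounded complex
\cite{dong}.

\begin{Lemma}
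\label{lem:flag}
Let $Y$ be an edge such that $\A$ and $\A^Y$ have bounded chambers. Then
there are edges $V=Y_0\supset Y_1\supset\dots\supset Y_k=Y$ with
$\dim Y_j=\ell-j$ such that every $\A^{Y_j}$ has a bounded chamber.
\end{Lemma}

\begin{proof}
Assume $Y\neq V$, and put $N=\bigcap_{H\not\supset Y}\vec H$. Then
$N\cap\vec Y=0$. Also $N+\vec Y\neq V$, since otherwise $\A$ would be a
product with a central factor on $N$, and would have no bounded chamber.
The edges $Y'\supset Y$ of dimension $\dim Y+1$ span $V$, so one of them
has $\vec Y'\not\subset N+\vec Y$. Then $\vec Y'\cap N=0$, which says
that $\A^{Y'}\setminus\{Y\}$ is essential. Lemma \ref{lem:step} with
$u=0$ gives a bounded chamber of $\A^{Y'}$. Repeat the argument with
$Y'$.
\end{proof}

Applying Lemma \ref{lem:step} along this flag with $u=\pm\vec\alpha_H$
gives the following.

\begin{Prop}
\label{prop:lift}
In Lemma \ref{lem:flag}, assume that $Y$ is neutral. Let $H\in\calS$,
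and let $T_k\in\uch(\A^Y)$ satisfy $K(T_k)\cap\vec H=0$. Then there are
$T_j\in\uch(\A^{Y_j})$ for $0\leq j<k$ such that $T_{j+1}$ is a facet of
$T_j$ and $K(T_j)\cap\vec H=0$, and such that the set of members of
$\calS$ parallel to $K(T_j)$ does not depend on $j$. In particular
$q(T_0)=\dots=q(T_k)$. \qed
\end{Prop}

\section{Relations among chambers}
\label{sec:rel}

\subsection{Invariant functions and jumps}

A {\em chamber function} is a map $f:\ch(\A)\to\bbC$. We also regard it
as a locally constant function on $V\setminus\bigcup_HH$. Put
$[f]=\sum_Cf(C)[C]$, and let $\supp f$ be the union of the closures of
the chambers on which $f\neq0$.

\begin{Def}
Let $v\neq0$. A chamber function is {\em $v$-invariant} if it is
constant on each chamber of the subarrangement $\{H\mid v\in\vec H\}$.
For a polyhedral cone $K$ containing no line, let $\F_K$ be the span of
all $v$-invariant chamber functions with $v\in K\setminus0$.
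\end{Def}

\begin{Lemma}
\label{lem:extremum}
Let $h\in\F_K$, and let $u$ be an affine function with $\vec u>0$ on
$K\setminus0$. Then $u$ has no local maximum or minimum on $\supp h$. In
particular, if $h\neq0$, then $u(\supp h)=\bbR$.
\end{Lemma}

\begin{proof}
Write $h=h_1+\dots+h_m$, where $h_i$ is $v_i$-invariant. A difference
operator in the direction $v_i$ kills $h_i$. Hence, for every $t\in\bbR$
and generic $x$,
$$
\sum_{I\subset\{1,\dots,m\}}(-1)^{|I|}\,
h\Bigl(x+t\sum_{i\in I}v_i\Bigr)=0.
$$
Suppose $u$ has a local maximum at $p\in\supp h$. Take a small $t>0$,
and then a generic $x$ very close to $p$ with $h(x)\neq0$. All terms
with $I\neq\emptyset$ vanish, which is a contradiction. For a minimum,
take $t<0$. Finally, $u(\supp h)$ is a finite union of closed intervals,
and a boundary point of this set would give a local extremum.
\end{proof}

Let $K\neq0$ be a closed face of $\vec\A$. If $H$ is not parallel to
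$K$, then $K$ points to one side of $H$, which we call positive. Define
a chamber function $Q_K^{1/2}$, with square $Q_K$, by
$$
Q_K^{1/2}(C)=\prod_H q_H^{1/2},
$$
where $H$ runs over the hyperplanes that are not parallel to $K$ and
have $C$ on their negative side. For a nonzero face $K'$ of $K$,
\begin{equation}
\label{eq:ratio}
Q_K^{1/2}/Q_{K'}^{1/2}\text{ is $v$-invariant for every }
v\in K'\setminus0,
\end{equation}
because this ratio involves only hyperplanes parallel to $K'$. Relations
of the following kind go back to Aomoto \cite{aom}.

\begin{Lemma}
\label{lem:aomoto}
If $h\in\F_K$, then $[Q_K^{1/2}h]=[Q_K^{-1/2}h]=0$.
\end{Lemma}

\begin{proof}
By linearity and (\ref{eq:ratio}), we may assume that $v$ is in the
relative interior of $K$ and that $h=\one_B$, where $B$ is a chamber of
$\{H\mid v\in\vec H\}$. The set
$$
\{x\pm\sqrt{-1}\,tv\mid x\in B,\ t\geq0\}\cap\M(\A)
$$
contains all its candidate points with $t>0$. It is closed in $\M(\A)$,
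and it is a manifold whose boundary is the union of the chambers in $B$.
For $H$ not parallel to $v$, normalize $\vec\alpha_H(v)>0$. We can then
take $\pm\arg\alpha_H\in[0,\pi]$ on this manifold. This gives a section
of $\calL$ whose boundary value is a nonzero constant times
$Q_K^{\pm1/2}\prod_H|\alpha_H|^{\lambda_H}$.
\end{proof}

For $Y\in\A$, the {\em jump} $\partial_Yf$ is the chamber function of
$\A^Y$ given by $\partial_Yf(C')=f(C_+)-f(C_-)$. Here $C_\pm$ is the
chamber adjacent to $C'$ on which $\pm\alpha_Y>0$.

\begin{Lemma}
\label{lem:residue}
If $\lambda_Y=0$ and $[f]=0$, then $[\partial_Yf]=0$ in
$H^{\ell-1}(\M(\A^Y),\calL^Y)$.
\end{Lemma}

\begin{proof}
The local system extends to $\M(\A\setminus\{Y\})$. In this space
$\M(\A^Y)$ is closed, with complement $\M(\A)$. The boundary map
$$
H_\ell^{BM}(\M(\A),\calL)\longrightarrow
H_{\ell-1}^{BM}(\M(\A^Y),\calL^Y)
$$
(cf.\ \cite{coh}) sends a chamber to its oriented facet in $Y$, or to
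zero if there is no such facet. So it sends $[f]$ to $[\partial_Yf]$, up
to a fixed nonzero factor.
\end{proof}

\subsection{Relations attached to an unbounded chamber}

Let $T\in\uch(\A)$, and let $K$ be a nonzero face of $K(T)$. For a
nonzero face $G$ of $K$, let $B_G$ be the chamber containing $T$ of the
subarrangement of hyperplanes parallel to $G$. Define
$$
\varepsilon_{T,K}=\sum_{G}(-1)^{\dim G-1}\one_{B_G}\in\F_K,
\qquad \varepsilon_T=\varepsilon_{T,K(T)}.
$$
These functions play the role of the degree map of
\cite{yos-lef,yos-min}. The next lemma corresponds to the triangularity
theorem of \cite{by}.

\begin{Lemma}
\label{lem:eps}
\begin{itemize}
\item[(1)] $\varepsilon_{T,K}(T)=1$.
\item[(2)] If $C\neq T$ and $\varepsilon_{T,K}(C)\neq0$, then no
hyperplane parallel to $K$ separates $C$ from $T$, and
$K(C)\cap\Span K\subset-K$.
\item[(3)] $\varepsilon_T(T^\lor)=(-1)^{\dim K(T)-1}$. If
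$C\neq T,T^\lor$ and $\varepsilon_T(C)\neq0$, then
$K(C)\subsetneq-K(T)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Normalize $\alpha_H>0$ on $T$, and let $\Sep$ be the set of hyperplanes
separating $C$ from $T$. We have $C\subset B_G$ if and only if the
relative interior of $G$ lies in
$$
U=\{v\in K\setminus0\mid\vec\alpha_H(v)>0\text{ for all }H\in\Sep\}.
$$
Thus $\varepsilon_{T,K}(C)=-\chi_c(U)$, where $\chi_c$ is the compactly
supported Euler characteristic. If $C=T$, then $U$ is homeomorphic to
the product of a polytope and $\bbR$. This proves (1).

Let $C\neq T$. If $\Sep$ contains a hyperplane parallel to $K$, then $U$
is empty. Suppose next that $w\in K(C)\cap\Span K$ and $w\notin-K$. Then
$\vec\alpha_H(w)\leq0$ for $H\in\Sep$. For $H\notin\Sep$ we have
$\vec\alpha_H(w)\geq0$, with at least one strict inequality. Inside
$\Span K$, the set $U$ is given by $\vec\alpha_H>0$ for $H\in\Sep$ and
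$\vec\alpha_H\geq0$ for $H\notin\Sep$. So each line with direction $w$
meets $U$ in the empty set or in an interval $[a,b)$ with
$-\infty<a<b\leq\infty$. Both have $\chi_c=0$. Fubini's theorem for
$\chi_c$ gives $\chi_c(U)=0$, and (2) follows.

Now let $K=K(T)$. For $C=T^\lor$, the set $U$ is the relative interior
of $K$, which gives the first assertion of (3). If $C\neq T$ and
$\varepsilon_T(C)\neq0$, then $K(C)\subset-K$ by (2) and
(\ref{eq:tube}). If equality holds, then $\Sep$ consists of all the
hyperplanes not parallel to $K$, so $C=T^\lor$.
\end{proof}

We shall need the basis theorem of \cite{yos-min,by} with flacets in
place of dense edges.

\begin{Prop}
\label{prop:basis}
If $\A$ has a bounded chamber and $\calL$ is non-resonant at infinity,
then the bounded chambers form a basis of $H^\ell(\M(\A),\calL)$.
\end{Prop}

\begin{proof}
The classes of all chambers span $H^\ell(\M(\A),\calL)$
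(\cite{yos-lef}, \cite[\S3]{yos-min}). The dimension of this group is
$\sharp\bch(\A)$ for generic $\calL$ \cite{dt}. By semicontinuity, it is
at least $\sharp\bch(\A)$ for every $\calL$. So it suffices to express
each $[T]$, $T\in\uch(\A)$, by chambers whose recession cones have
smaller dimension.

Let $X=X(T)$. Write the arrangement induced on $\vec X$ as a product,
$\vec X=W_1\oplus W_2$, with an indecomposable factor on $W_1\neq0$.
Accordingly $K(T)=K_1\times K_2$. We claim that the edge
$X_1\subset H_\infty$ defined by $W_1$ is dense, and hence is a flacet.

Let $r$ be the rank function of $\A_\infty$. Put $E=(\A_\infty)_X$,
$E_1=(\A_\infty)_{X_1}$ and $N=\A_\infty\setminus E_1$. Then
$$
r(E\cup N)-r(E)=\dim W_1=r(\A_\infty)-r(E_1).
$$
Suppose $E_1=A\sqcup B$ with $A,B$ nonempty and $r(E_1)=r(A)+r(B)$. By
(F2) we may assume $E\subset A$. Submodularity gives
$r(A\cup N)\leq r(A)+\dim W_1$, so
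$r(A\cup N)+r(B)\leq r(\A_\infty)$. Then $\A_\infty$ is decomposable,
contrary to (F1). This proves the claim. In particular $q_{X_1}\neq1$.

Consider
$$
f=\bigl(Q_{K_1}^{1/2}-q_{X_1}^{-1}Q_{K_1}^{-1/2}\bigr)\,
\varepsilon_{T,K_1}.
$$
We have $[f]=0$ by Lemma \ref{lem:aomoto}, and
$f(T)=1-q_{X_1}^{-1}\neq0$. Let $C\neq T$ satisfy
$\varepsilon_{T,K_1}(C)\neq0$. By Lemma \ref{lem:eps}(2) and
(\ref{eq:tube}), $K(C)\subset\vec X$. If $K(C)$ spans $\vec X$, then it
is a product whose first factor is $-K_1$. In that case
$Q_{K_1}(C)=q_{X_1}^{-1}$, and $f(C)=0$. So $[f]=0$ is a relation of the
required form.
\end{proof}

\section{Waves}
\label{sec:waves}

\subsection{Construction of waves}

\begin{Def}
Let $K\neq0$ be a closed face of $\vec\A$. A {\em $K$-wave} is a chamber
function $g$ such that
\begin{itemize}
\item[(W1)] $g\in\F_K$ and $Q_Kg\in\F_K$;
\item[(W2)] if $g(C)\neq0$, then $K(C)\subset K$ or $K(C)\subset-K$.
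\end{itemize}
\end{Def}

Put $\calT_K=\{T\in\uch(\A)\mid K(T)\subset K\}$. By
Lemma \ref{lem:eps}, $\varepsilon_T(T')=0$ for distinct
$T,T'\in\calT_K$.

\begin{Lemma}
\label{lem:wave}
Let $g$ be a $K$-wave.
\begin{itemize}
\item[(1)] If $g\neq0$, then $\calT_K$ contains a resonant chamber.
\item[(2)] If $Y\in\A$, $q_Y=1$ and $K\cap\vec Y\neq0$, then
$\partial_Yg$ is a $(K\cap\vec Y)$-wave for $(\A^Y,\calL^Y)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) Let $h$ be $g$ or $Q_Kg$. The function
$h-\sum_{T\in\calT_K}h(T)\varepsilon_T$ lies in $\F_K$, and every
chamber in its support has recession cone inside $-K$. A linear form
positive on $K\setminus0$ is therefore bounded above on its support. By
Lemma \ref{lem:extremum},
$$
h=\sum_{T\in\calT_K}h(T)\varepsilon_T.
$$
Choose $T\in\calT_K$ with $g(T)\neq0$ and $K(T)$ maximal.
Lemma \ref{lem:eps}(3) gives $h(T^\lor)=(-1)^{\dim K(T)-1}h(T)$ for both
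choices of $h$. Hence $q(T)=Q_K(T^\lor)/Q_K(T)=1$.

(2) Put $K'=K\cap\vec Y$. The jump of a $v$-invariant function is
$v$-invariant if $v\in\vec Y$, and is zero otherwise. So $\partial_Y$
maps $\F_K$ into $\F_{K'}$. Since $q_Y=1$, we have
$\partial_Y(Q_Kg)=(Q_K|_Y)\,\partial_Yg$. Together with
(\ref{eq:ratio}), this gives (W1). If $C'\subset Y$ is a facet of $C$,
then $K(C')=K(C)\cap\vec Y$. This gives (W2).
\end{proof}

\begin{Prop}
\label{prop:exist}
Assume that the bounded chambers are linearly independent. Let $T$ be a
resonant chamber, and put $K=K(T)$. Assume that, for each resonant
chamber $T''$ with $K(T'')\subsetneq K$, no member of $\calS$ is
parallel to $K(T'')$. Then there is a $K$-wave $g$ with $g(T)=1$ that
vanishes on all other resonant chambers in $\calT_K$.
\end{Prop}

\begin{proof}
For $T'\in\calT_K$, put
$$
\rho_{T'}^\pm=Q_{K(T')}^{\pm1/2}\,\varepsilon_{T'},\qquad
\delta_{T'}=\rho_{T'}^+-\rho_{T'}^-.
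$$
By Lemma \ref{lem:aomoto}, $[\delta_{T'}]=0$. (When $\ell=2$ and $K(T')$
is a ray, $\delta_{T'}$ is given by the formula for the standing wave in
\cite{yos-band}.) We have $\delta_{T'}(T')=0$. By
Lemma \ref{lem:eps}(3), the only unbounded chambers on which
$\delta_{T'}$ can be nonzero are $T'^\lor$ and the chambers $T''^\lor$
with $K(T'')\subsetneq K(T')$. Moreover, $\delta_{T'}(T'^\lor)\neq0$ if
and only if $T'$ is not resonant.

Let $\mathcal N$ be the set of non-resonant $T'\in\calT_K$ with
$K(T')\neq K$. The matrix
$(\delta_{T'}(T''^\lor))_{T',T''\in\mathcal N}$ is triangular with
nonzero diagonal. So there are constants $c_{T'}$ such that
$$
f=\delta_T+\sum_{T'\in\mathcal N}c_{T'}\delta_{T'}
$$
vanishes on $T''^\lor$ for all $T''\in\mathcal N$. It also vanishes on
$T^\lor$.

Let $T''$ be resonant with $K(T'')\subsetneq K$, and suppose that
$K(T'')\subset K(T')$. The product $Q_{K(T')}(T''^\lor)$ contains $q_H$
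for every $H$ not parallel to $K(T'')$. Its other factors are $1$ by
assumption. So it equals $q(T'')=1$, and $\delta_{T'}(T''^\lor)=0$.
Therefore $f(T''^\lor)=0$.

Thus $f$ vanishes on all unbounded chambers, and $[f]=0$. Independence
gives $f=0$. In other words, the two functions
$$
R^\pm=\rho_T^\pm+\sum_{T'\in\mathcal N}c_{T'}\rho_{T'}^\pm
$$
are equal. By (\ref{eq:ratio}), $R^\pm\in Q_K^{\pm1/2}\F_K$. So
$g=Q_K^{-1/2}R^+$ and $Q_Kg=Q_K^{1/2}R^-$ both lie in $\F_K$.
Condition (W2) and the values on $\calT_K$ follow from
Lemma \ref{lem:eps}.
\end{proof}

\subsection{Waves along a hyperplane}

A wave can cross a hyperplane transverse to its cone only through
resonant dense edges, and there it has the shape of a double cone.

\begin{Prop}
\label{prop:pinch}
Let $g\neq0$ be a $K$-wave, and let $H\in\A$ satisfy $K\cap\vec H=0$.
Then $P=H\cap\supp g$ is nonempty. Let $p$ be a relative interior point
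of a maximal face of $\A$ contained in $P$, and let $Z$ be the edge
spanned by this face. Then the following hold.
\begin{itemize}
\item[(1)] The image $\overline K$ of $K$ in $V/\vec Z$ is a closed
chamber of the central arrangement induced by $\A_Z$. Near $p$, taken as
the origin, $g$ is the pull-back of
$c\one_{\overline K}+c'\one_{-\overline K}$ with $cc'\neq0$.
\item[(2)] The edge $Z$ is dense and resonant, and $\vec Z+\Span K=V$.
\end{itemize}
\end{Prop}

\begin{proof}
Write $\alpha=\alpha_H$, with $\vec\alpha>0$ on $K\setminus0$.
Lemma \ref{lem:extremum} shows that $P\neq\emptyset$.

Near $p$, every chamber function $h$ is the pull-back of a chamber
function $\overline h$ of the central arrangement in $V/\vec Z$. Since
$\vec Z\subset\vec H$, nonzero vectors of $K$ have nonzero images. So
$h\in\F_K$ implies $\overline h\in\F_{\overline K}$. We have
$\overline g\neq0$. By the maximality of the face, $\supp\overline g$
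meets $\{\alpha=0\}$ only in the origin. Hence
$\Gamma=\supp\overline g\cap\{\alpha=1\}$ is compact.

Suppose $\Gamma\not\subset\overline K$. Choose a linear form $\xi$ whose
minimum $m$ on $\Gamma$ is smaller than its minimum on
$\overline K\cap\{\alpha=1\}$. Then $\xi-m\alpha$ is positive on
$\overline K\setminus0$ and has a local minimum on $\supp\overline g$.
This contradicts Lemma \ref{lem:extremum}. The same argument applies to
$x\mapsto\overline g(-x)$. Therefore
$$
\supp\overline g\subset\overline K\cup(-\overline K).
$$
So $\overline K$ contains a chamber. No hyperplane cuts $\overline K$,
because $K$ is a face of $\vec\A$. Thus $\overline K$ is a closed
chamber, and
$\overline g=c\one_{\overline K}+c'\one_{-\overline K}$.
Lemma \ref{lem:extremum}, applied to $\alpha$, gives $cc'\neq0$. This
proves (1).

It follows that $\vec Z+\Span K=V$, and (F1) shows that $Z$ is dense.
Every member of $\A_Z$ separates $\overline K$ from $-\overline K$. So
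$\overline{Q_Kg}$ is a nonzero multiple of
$c\one_{\overline K}+q_Zc'\one_{-\overline K}$. By (W1),
$(q_Z-1)\one_{-\overline K}\in\F_{\overline K}$.
Lemma \ref{lem:extremum} now forces $q_Z=1$.
\end{proof}

The next corollary does not need the hypothesis (\ref{eq:hyp}).

\begin{Cor}
\label{cor:nec}
Assume that the bounded chambers are linearly independent. Let $X$ be a
resonant flacet at infinity, and let $H\in\calS$ satisfy
$X\not\subset\overline H$. Then $H$ contains a resonant dense edge $Z$
of $\A$ with $\vec Z+\vec X=V$.
\end{Cor}

\begin{proof}
By Lemma \ref{lem:flacet}, there is a resonant $T\in\uch_H(\A)$ with
$K(T)\subset\vec X$. Choose one with $K(T)$ minimal. The second
assumption of Proposition \ref{prop:exist} is then vacuous, so there is
a nonzero $K(T)$-wave. Apply Proposition \ref{prop:pinch}.
\end{proof}

\subsection{The case of isolated resonance}

\begin{Prop}
\label{prop:central}
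Let $\ell\geq2$, and assume the following.
\begin{itemize}
\item[(a)] No resonant dense edge of $\A$ of positive dimension lies on
a member of $\calS$.
\item[(b)] For every $H\in\calS$ and every resonant $T\in\uch_H(\A)$,
there is a nonzero $K(T)$-wave.
\item[(c)] At least one such pair $(H,T)$ exists.
\end{itemize}
Then the members of $\calS$ have a common point.
\end{Prop}

\begin{proof}
{\em Step 1: the shape of a wave.}
Let $(H,T)$ be as in (b), put $K=K(T)$, and let $g\neq0$ be a $K$-wave.
By (a) and Proposition \ref{prop:pinch}, the set $P=H\cap\supp g$ is
finite and
\begin{equation}
\label{eq:full}
\dim K(T)=\ell.
\end{equation}
Moreover, $p+K$ is a closed chamber of $\A_p$ for each $p\in P$.
Lemma \ref{lem:eps}, applied to $\A_p$, shows that
$$
D_p=\one_{p+K}+(-1)^{\ell-1}\one_{p-K}\in\F_K.
$$
(This is a form of the Brianchon--Gram relation.) Let $c_p\neq0$ be the
value of $g$ on $p+K$ near $p$. Near $p$, the function
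$g-\sum_{p'\in P}c_{p'}D_{p'}$ is a multiple of $\one_{p-K}$. This
multiple is zero by Lemma \ref{lem:extremum}. So the support of this
function misses $H$, and the same lemma gives
\begin{equation}
\label{eq:cones}
g=\sum_{p\in P}c_pD_p.
\end{equation}

{\em Step 2: no two members of $\calS$ are parallel.}
By (c), (\ref{eq:full}) and Lemma \ref{lem:flacet}, $H_\infty$ is a
resonant flacet. Suppose that $H=\{\alpha=0\}$ and $H'=\{\alpha=1\}$
both belong to $\calS$. Lemma \ref{lem:flacet} gives a resonant
$T\in\uch_H(\A)=\uch_{H'}(\A)$. Replacing $T$ by $T^\lor$ if necessary,
we may assume that $\vec\alpha\geq0$ on $K=K(T)$. Let $g\neq0$ be a
$K$-wave.

By (\ref{eq:cones}), the value of $g$ on either side of a generic point
of $H'$ is given by $\sum_pc_p\one_{p+K_1}$, where
$K_1=K\cap\{\vec\alpha=1\}$. Let $p_0\in P$ and $v_0\in K_1$ maximize a
generic linear form. The point $p_0+v_0$ lies in only one of the
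polytopes $p+K_1$. Hence $H'\cap\supp g$ contains a nonempty open subset
of $H'$. But this set is finite, by Step 1 applied to $(H',T)$. Since
$\ell\geq2$, this is a contradiction.

{\em Step 3: the set $P$ is a single point.}
Fix $H$, $T$, $K$ and $g$ as in Step 1. Suppose that $P$ contains two
points $p_1\neq p_2$. Since $K$ contains no line, the span of some facet
of $K$ does not contain $p_1-p_2$. The corresponding facets of $p_1+K$
and $p_2+K$ span distinct parallel hyperplanes $H_1,H_2\in\A$. By Step 2
we may assume that $q_{H_1}=1$.

The jump $\partial_{H_1}g$ is nonzero near $p_1$. By
Lemma \ref{lem:wave}, $\A^{H_1}$ has a resonant chamber $T'$ with
$K(T')\subset K\cap\vec H_1$. Let $T''$ be the chamber of $\A$ that is
adjacent to $T'$ and lies between $H_1$ and $H_2$. Then $K(T'')=K(T')$.
So $T''$ is a resonant member of $\uch_H(\A)$ with $\dim K(T'')<\ell$.
This contradicts (\ref{eq:full}) for the pair $(H,T'')$.

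{\em Step 4: conclusion.}
We now have $P=\{p\}$, $g=c_pD_p$ and $q_p=1$. So there is a constant
$\gamma$ such that $Q_Kg-\gamma g$ vanishes near $p$. This function lies
in $\F_K$ and its support misses $H$, so it is zero. Thus $Q_K$ is
constant on $(p+K)\cup(p-K)$.

Let $v$ be in the interior of $K$. A hyperplane $H'\in\A$ that misses
$p$ meets the line $p+\bbR v$ at an interior point of this double cone.
Across $H'$ the function $Q_K$ changes by the factor $q_{H'}$. Hence
$q_{H'}=1$.
\end{proof}

\section{A criterion for independence}
\label{sec:main}

We now apply the preceding sections on neutral edges. Taking jumps
carries both relations and waves from $V$ to such an edge. The first
fact gives the sufficiency of (\ref{eq:crit}), and the second gives its
necessity.

\begin{Thm}
\label{thm:main}
Let $\A$ be an arrangement in $\bbR^\ell$ that has a bounded chamber,
and let $\calL$ be a rank one local system on $\M(\A)$. Consider the
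following conditions.
\begin{itemize}
\item[(i)] $\calL^Y$ is non-resonant at infinity for every neutral edge
$Y$ of positive dimension such that $\calS^Y$ has a bounded chamber.
\item[(ii)] The classes $[C]$, $C\in\bch(\A)$, are linearly independent
in $H^\ell(\M(\A),\calL)$.
\end{itemize}
Then (i) implies (ii). If (\ref{eq:hyp}) holds, then (i) and (ii) are
equivalent.
\end{Thm}

\begin{proof}
Neither condition depends on the choice of exponents for $\calL$. So we
take $\lambda_H=0$ for $H\notin\calS$.

(i)$\Rightarrow$(ii): Suppose that (ii) fails. Choose a neutral edge $Y$
of smallest dimension for which $\A^Y$ has a chamber function $f\neq0$
with bounded support and $[f]=0$. Then $\dim Y\geq1$, because the class
of a point is nonzero. Each member of $\A^Y\setminus\calS^Y$ is a
neutral edge and has exponent $0$. By Lemma \ref{lem:residue} and the
choice of $Y$, the function $f$ has no jump across it. So $f$ is
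constant on each chamber of $\calS^Y$, and therefore $\calS^Y$ has a
bounded chamber. Now (i) and Proposition \ref{prop:basis} give $f=0$, a
contradiction.

(ii)$\Rightarrow$(i): Assume (ii) and (\ref{eq:hyp}). We first prove
three claims.

\medskip
\noindent
{\em Claim 1. If $H\in\calS$ and $T\in\uch_H(\A)$ is resonant, then no
member of $\calS$ is parallel to $K(T)$.}

Lemma \ref{lem:flacet} and Corollary \ref{cor:nec} give a resonant dense
edge $Z\subset H$ with $\vec Z+\Span K(T)=V$. If $Z$ is a point, then
$K(T)$ spans $V$. Otherwise every member of $\calS$ contains $Z$, by
(\ref{eq:hyp}). The claim follows in both cases.

\medskip
\noindent
{\em Claim 2. Let $Y$ be a neutral edge such that $\A^Y$ has a bounded
chamber. Let $H\in\calS$, and let $T'$ be a resonant chamber of $\A^Y$
with $K(T')\cap\vec H=0$. Then $(\A^Y,\calL^Y)$ has a nonzero
$K(T')$-wave.}

Take $Y_j$ and $T_j$ as in Proposition \ref{prop:lift}, with $T_k=T'$,
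and put $K=K(T_0)$. The chamber $T_0\in\uch_H(\A)$ is resonant. By
Claim 1, Proposition \ref{prop:exist} applies to it. Let $g$ be the
resulting $K$-wave. By Lemma \ref{lem:wave}(2),
$$
g'=\partial_{Y_k}\cdots\partial_{Y_1}g
$$
is a wave for the cone $K\cap\vec Y=K(T')$.

The value $g'(T')$ is a signed sum of the values of $g$ on $2^k$
distinct chambers $C$, one of which is $T_0$. Each $C$ has $T'$ in its
closure, so $K(C)\supset K(T')$. By Claim 1 and
Proposition \ref{prop:lift}, no member of $\calS$ is parallel to
$K(T')$. Hence $q(C)=q(T')=1$. If $g(C)\neq0$, then $C\in\calT_K$ by
(W2), and so $C=T_0$ by the choice of $g$. Therefore $g'(T')=\pm1$.

\medskip
\noindent
{\em Claim 3. Let $Y$ be a neutral edge. A resonant dense edge $Z$ of
$\A^Y$ of positive dimension lies on all members of $\calS$ or on none.}

Decompose $\A_Z$ into indecomposable factors. This induces a product
decomposition of $(\A^Y)_Z$. Since $(\A^Y)_Z$ is indecomposable, all
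factors but one consist of hyperplanes containing $Y$. The remaining
factor is $\A_{Z'}$ for a dense edge $Z'\supset Z$ of $\A$. As $Y$ is
neutral, $Z'$ is resonant and lies on the same members of $\calS$ as
$Z$. Now use (\ref{eq:hyp}).

\medskip
Suppose that (i) fails at $Y$, and let $X$ be a resonant flacet at
infinity of $\A^Y$. Since $\calS^Y$ has a bounded chamber, some
$H\in\calS$ is not parallel to $\vec X$. Lemma \ref{lem:flacet} gives a
resonant chamber $T'$ of $\A^Y$ with $K(T')\cap\vec H=0$. If $\ell=1$,
then $Y=V$, and Corollary \ref{cor:nec} gives the contradiction $q_H=1$.
So let $\ell\geq2$.

If $\dim Y\geq2$, put $Y'=Y$. If $\dim Y=1$, let $Y'$ be the
two-dimensional member of a flag as in Lemma \ref{lem:flag}. In either
case no edge of positive dimension in $Y'$ lies on all members of
$\calS$, because $\calS^Y$ has a bounded chamber. By Claim 3, no
resonant dense edge of $\A^{Y'}$ of positive dimension lies on a member
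of $\calS$. This applies in particular to the hyperplanes of $\A^{Y'}$.
So $\calS^{Y'}$ is exactly the set of hyperplanes around which
$\calL^{Y'}$ has nontrivial monodromy.

Thus $(\A^{Y'},\calL^{Y'})$ satisfies condition (a) of
Proposition \ref{prop:central}. It satisfies (b) by Claim 2, and (c) by
Proposition \ref{prop:lift} applied to $T'$. Hence the members of
$\calS^{Y'}$ have a common point $p$. If $Y'=Y$, this is impossible,
because $\calS^Y$ has a bounded chamber.

It remains to treat the case $\dim Y=1$. Here $\calS^Y$ has at least two
points, so $p\notin Y$. The point $H\cap Y$ therefore lies on exactly
one line of $\calS^{Y'}$, and it is not resonant. On the other hand,
Claim 2 gives a nonzero wave on the line $Y$. By
Proposition \ref{prop:pinch}, the point $H\cap Y$ is resonant. This
contradiction completes the proof.
\end{proof}

Taking $Y=V$ and using Proposition \ref{prop:basis}, we obtain a
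counterpart of Theorem \ref{thm:yos} in which independence replaces
spanning.

\begin{Cor}
\label{cor:equiv}
Assume (\ref{eq:hyp}), and assume that $\calS$ has a bounded chamber.
Then these three conditions are equivalent: $\calL$ is non-resonant at
infinity; the bounded chambers of $\A$ form a basis of
$H^\ell(\M(\A),\calL)$; they are linearly independent. \qed
\end{Cor}

For $\ell=2$, the flacets at infinity are the points where two or more
parallel lines meet, together with $H_\infty$ if $\A$ has at least three
directions. The theorem then gives a complete list.

\begin{Cor}
\label{cor:lines}
Let $\A$ be a line arrangement in $\bbR^2$ that has a bounded chamber.
The bounded chambers are linearly independent if and only if one of the
following holds.
\begin{itemize}
\item[(a)] $\calL$ is non-resonant at infinity.
\item[(b)] $\calL$ is trivial, or $q_\infty\neq1$ and the lines of
$\calS$ are mutually parallel.
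\item[(c)] $q_\infty=1$, the lines of $\calS$ pass through a point $p$,
and every line of $\A$ that misses $p$ is parallel to a line of $\calS$.
\end{itemize}
\end{Cor}

\begin{proof}
For $H\in\A$, put $X_H=\overline H\cap H_\infty$. Condition (i) of the
theorem has two parts. First, (a) must hold if $\calS$ has a bounded
chamber. Second,
\begin{equation}
\label{eq:line}
q_{X_H}\neq1\text{ for each $H\in\A\setminus\calS$ meeting
$\textstyle\bigcup\calS$ in at least two points.}
\end{equation}
Case (a) gives independence by Proposition \ref{prop:basis}. In cases
(b) and (c), $\calS$ has no bounded chamber. For $H$ as in
(\ref{eq:line}), we have $q_{X_H}=q_\infty\neq1$ in case (b). In case
(c) we have $q_{X_H}=q_{H'}\neq1$, where $H'\in\calS$ is parallel to
$H$. So (i) holds.

Conversely, assume that (i) holds, that (a) fails and that
$\calS\neq\emptyset$. Then $\calS$ has no bounded chamber, which leaves
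three cases.

Suppose that the lines of $\calS$ are parallel. If $\sharp\calS=1$, then
$q_\infty\neq1$. If $\sharp\calS\geq2$, then (\ref{eq:line}) for a
transversal gives $q_\infty\neq1$. This is (b).

Suppose that $\calS$ consists of two or more lines through a point $p$.
If $q_\infty\neq1$, no edge of $\A$ lying on a line of $\calS$ is
resonant. Corollary \ref{cor:nec} then gives (a), which we excluded. So
$q_\infty=1$, and (\ref{eq:line}) gives (c).

Suppose finally that $\calS$ consists of two or more parallel lines and
one transversal $H_0$. The common point of the parallel lines has
monodromy $q_{H_0}^{-1}\neq1$. Every other dense point at infinity is
$X_H$ for a line $H$ as in (\ref{eq:line}). If $H_\infty$ is a flacet,
then (\ref{eq:line}) for a line in a third direction gives
$q_\infty\neq1$. So (a) holds, and this case does not occur.
\end{proof}

\begin{Cor}
\label{cor:nc}
Assume that $\A$ has a bounded chamber and has normal crossings in
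$\bbR^\ell$. The bounded chambers are linearly independent if and only
if every resonant flacet at infinity lies in $\overline H$ for all
$H\in\calS$. This condition is sufficient even without normal crossings.
\end{Cor}

\begin{proof}
With normal crossings, the only dense edges of $\A$ are the hyperplanes.
So necessity follows from Corollary \ref{cor:nec}. Conversely, suppose
that (i) fails at $Y$. As in the proof of the theorem, there are
$H\in\calS$ and a resonant chamber $T'$ of $\A^Y$ with
$K(T')\cap\vec H=0$. Proposition \ref{prop:lift} gives a resonant
$T_0\in\uch_H(\A)$. Then $X(T_0)$ is a resonant flacet that does not lie
in $\overline H$.
\end{proof}

\section{Remarks and a problem}
\label{sec:rem}

One would like Theorem \ref{thm:main} to be an equivalence without the
hypothesis (\ref{eq:hyp}). This is false in dimension three, even if all
the monodromies are equal.

\begin{Example}
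\label{ex:counter}
Let $\A$ consist of the six planes
$$
x=0,\quad y=0,\quad y=x,\qquad x=1,\quad z=0,\quad z=1-x,
$$
all with exponent $1/3$. Then $\calS=\A$, and the only bounded chamber
is the tetrahedron $C=\{0<y<x,\ 0<z<1-x\}$. We have $q_\infty=1$, and
$\vec\A$ is indecomposable. So $H_\infty$ is a resonant flacet, and (i)
fails at $Y=V$.

The coordinates $(x,s,t)=(x,\,y/x,\,z/(1-x))$ identify $\M(\A)$ with
$(\bbC\setminus\{0,1\})^3$ and $C$ with $(0,1)^3$. The local system is
generated by
$$
x(1-x)\,\bigl(s(1-s)\bigr)^{1/3}\,\bigl(t(1-t)\bigr)^{1/3}.
$$
It is trivial on the first factor and non-resonant at infinity on the
other two. By Theorem \ref{thm:main} for $\ell=1$, the class of $(0,1)$
is nonzero in each factor. The K\"unneth formula gives $[C]\neq0$, so
(ii) holds. Here (\ref{eq:hyp}) fails, because the resonant dense line
$x=y=0$ lies on three of the six planes.
\end{Example}

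When (\ref{eq:hyp}) fails, we have the sufficient condition
(\ref{eq:crit}) and the necessary condition of Corollary \ref{cor:nec},
and we have not closed the gap between them. In
Example \ref{ex:counter}, $\calL$ is trivial on the lines along which
$s$ and $t$ are constant. In case (c) of Corollary \ref{cor:lines}, it
is trivial on the general line through $p$. This suggests the following
question.

\begin{Problem}
Assume that $\A$ has a bounded chamber, that some flacet at infinity is
resonant, and that the bounded chambers are linearly independent. Does
a general point of $\bbC^\ell$ lie on a line $\Lambda$ such that $\calL$
is trivial on $\Lambda\cap\M(\A)$?
\end{Problem}

\end{document}
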